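\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Spin}{\mathrm{Spin}(7)}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Flow lines and uniqueness of dDT connections]{Gradient flow lines and uniqueness of deformed Donaldson--Thomas connections}
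\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawai showed that, among almost calibrated connections, the $\Spin$ deformed Donaldson--Thomas (dDT) equation on a cylinder $\R\times X^7$ is the gradient flow of the Karigiannis--Leung functional, and he suggested a Floer theory based on this flow. We strengthen his theorem as follows.

(1) The almost calibrated assumption is unnecessary: every solution is an upward or a downward gradient flow line.
(2) If $X$ is a compact $G_2$-manifold and one almost calibrated dDT connection has volume density less than $4$, then all dDT connections have the same curvature and every flow line on $\R$ with sublinear curvature growth is constant.
(3) If $b^1(X)=0$, this applies to every line bundle at large radius, so the Floer complex has one generator and no differential. We give an example in which it has no generator at small radius.
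\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $X$ is a compact connected $7$-manifold with a $G_2$-structure $\varphi$, and $\psi=*\varphi$. Our sign conventions are those of \cite{Kaw}. We call $X$ a $G_2$-manifold when $d\varphi=0$ and $d\psi=0$. Fix a Hermitian line bundle $L\to X$, and write $\cA_0$ for its space of smooth Hermitian connections. Each $\n\in\cA_0$ gives a closed real $2$-form $E_\n=-\ii F_\n$.

\begin{definition}
We call $\n\in\cA_0$ a \textbf{dDT connection} if
\[
\tfrac16E_\n^3=E_\n\wedge\psi .
\]
For an interval $I$, give $I\times X$ the $\Spin$-structure $\Phi=dt\wedge\varphi+\psi$. A Hermitian connection on the pullback of $L$ is a \textbf{$\Spin$-dDT connection} if its curvature $F$ satisfies
\begin{equation}\label{eq:spin7}
\pi^2_7\bigl(F+\tfrac16*_8F^3\bigr)=0,\qquad \pi^4_7(F^2)=0 .
\end{equation}
\end{definition}

These equations originate in work of Lee and Leung \cite{LL} on mirrors of calibrated cycles. The form \eqref{eq:spin7} is due to Kawai and Yamamoto \cite{KY2}. When $d\psi=0$, dDT connections are the critical points of a functional $\cF$ of Karigiannis and Leung \cite{KL}. Put
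\[
P(E)=1-\tfrac12\la\psi,E^2\ra,\qquad \cA_\pm=\{\n\in\cA_0\mid \pm P(E_\n)>0\}.
\]
Elements of $\cA_+$ are called almost calibrated. The main theorem of Kawai \cite[Theorem 4.3]{Kaw} says that a path \emph{in $\cA_+$} is a $\Spin$-dDT connection exactly when it is a gradient flow line of $\cF$ for a suitable metric $\cG$. He proposed this as the starting point of a Floer theory. He also constructed a dDT connection for $\varphi_r=r^3\varphi$ when $X$ has holonomy $G_2$ and $r$ is large \cite[Theorem 2.2]{Kaw}.

To compute a Floer complex, one has to know all critical points and all flow lines between them. The closest earlier results that we know are those of \cite{KY4}. There the dDT connections on a flat line bundle over a $G_2$-manifold are determined, and solutions on products with a circle are reduced to lower dimension. In particular, periodic flow lines on a $G_2$-manifold have constant curvature in $t$. The local theory of the moduli spaces is developed in \cite{KY1,KY3}, and explicit solutions appear in \cite{LO,Fow1,Fow2}.

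In Section \ref{sec:cyl}, we remove the almost calibrated assumption from Kawai's theorem. We also prove ellipticity on the cylinder without the condition $*_8F^4/24\neq1$ imposed in \cite{KY3}.

\begin{theorem}[Theorem \ref{thm:flow}, Proposition \ref{prop:ell}]
Let $d\psi=0$. A path in $\cA_0$ is a $\Spin$-dDT connection if and only if it is an upward gradient flow line of $\cF$ in $\cA_+$ or a downward one in $\cA_-$. The flow equation is elliptic modulo gauge at every solution.
\end{theorem}

In Section \ref{sec:rigid}, we prove our main result, which determines the critical points and the flow lines. For a dDT connection, $|P|$ is the density of the mirror volume of \cite{KY4}.

\begin{theorem}[Theorem \ref{thm:rigid}]\label{thm:intro rigid}
Let $X$ be a $G_2$-manifold, and suppose that $L$ has a dDT connection $\n_0$ with $0<P(E_{\n_0})<4$. Then every dDT connection differs from $\n_0$ by a closed $1$-form. Every $\Spin$-dDT connection $\{\n^t\}_{t\in\R}$ with $\|F_{\n^t}\|_{L^8(X)}=o(|t|)$ is independent of $t$.
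\end{theorem}

Only $\n_0$ is subject to the bound $4$, and the flow lines are not assumed to have finite energy or to converge. The proof rests on a pointwise inequality, established in Appendix \ref{sec:alg}, for which the constant $4$ is optimal. Examples show that neither $d\varphi=0$ nor the growth condition can simply be dropped. For uniqueness theorems under slope bounds in the mirror setting of minimal graphs, see \cite{LYZ} and its references.

In Section \ref{sec:radius}, we vary the radius $r$.

\begin{theorem}[Theorems \ref{thm:large} and \ref{thm:small}]
Let $X$ be a $G_2$-manifold with $b^1(X)=0$, for instance one with holonomy $G_2$. For every $L$ and all large $r$, there is exactly one dDT connection for $\varphi_r$ up to gauge. It is nondegenerate, and every flow line on $\R$ with sublinear curvature growth is constant. On the other hand, there is such a pair $(X,L)$ with no dDT connection for any small $r$.
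\end{theorem}

Thus the Floer homology suggested in \cite{Kaw} is $\Z$ at large radius. No homology theory generated by smooth dDT connections alone can be invariant under rescaling. The example has holonomy smaller than $G_2$. Proposition \ref{prop:inv} gives an obstruction modulo $2$ that does not require reduced holonomy. We leave open whether Theorem \ref{thm:intro rigid} itself fails beyond the bound $4$, and whether finite energy can replace its growth condition.

\section{The $\Spin$-dDT equation on a cylinder}\label{sec:cyl}

In this section, $d\psi=0$. We show that a solution on a cylinder never meets the locus $P=0$.

We identify vectors with $1$-forms. For a real $2$-form $E$, define $E^\sharp u=i(u)E$ and $e^E=\sum_kE^k/k!$, and set
\[
z(E)=*\bigl(\tfrac16E^3-E\wedge\psi\bigr),\quad G(E)=\mathrm{id}-(E^\sharp)^2,\quad v(E)=\sqrt{\det(\mathrm{id}+E^\sharp)}=|e^E| .
\]
Then $G$ is symmetric and positive definite, and $v\ge1$. The functional $\cF$ is defined up to a constant by
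\[
(d\cF)_\n(\ii a)=\int_X\la a,z(E_\n)\ra\vol .
\]
On $\cA_+\cup\cA_-$ we use the metric
\[
\cG_\n(\ii a,\ii a')=\int_X\la G(E_\n)^{-1}a,a'\ra\,|P(E_\n)|\,\vol ,
\]
which is Kawai's metric on $\cA_+$. The gradient of $\cF$ is $\ii Gz/|P|$.

We need two known pointwise facts. The first is \cite[Lemma 4.1, Propositions A.1 and A.3]{Kaw}. If $F=\ii(dt\wedge p+E)$ satisfies \eqref{eq:spin7}, then
\begin{equation}\label{eq:kawai}
P(E)\,p=G(E)z(E),
\end{equation}
and the converse holds when $P(E)\ne0$. The second is the mirror associator equality \cite[Theorem 5.1]{KY4},
\[
v^2=P^2+|z|^2+\tfrac14|\varphi\wedge*E^2|^2 .
\]
By \cite[Lemma A.2]{Kaw}, we have $i(*E^3)E=0$ and $*(\varphi\wedge*E^2)=-2\,i(*(E\wedge\psi))E$. Hence $*(\varphi\wedge*E^2)=2E^\sharp z$, and the equality becomes
\begin{equation}\label{eq:assoc}
v^2=P^2+\la Gz,z\ra .
\end{equation}
In particular $|P|\le v$, with equality exactly when $z=0$. So every dDT connection lies in $\cA_+$ or in $\cA_-$.

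\begin{lemma}\label{lem:graph}
The form $\ii(dt\wedge p+E)$ satisfies \eqref{eq:spin7} if and only if $P(E)\neq0$ and $p=Z(E)$, where $Z=Gz/P$.
\end{lemma}

\begin{proof}
It only remains to exclude solutions with $P=0$. For such a solution, \eqref{eq:kawai} gives $z=0$. Then \eqref{eq:assoc} gives $v=0$, which is impossible.
\end{proof}

After a gauge transformation, any connection on $I\times X$ is a path $\n^t=\n+\ii a_t$ in $\cA_0$. Its curvature is $\ii(dt\wedge\dot a_t+E_t)$, where $E_t=E_{\n^t}$.

\begin{theorem}\label{thm:flow}
A path $\{\n^t\}_{t\in I}$ in $\cA_0$ is a $\Spin$-dDT connection if and only if, for one choice of sign, it lies in $\cA_\pm$ and satisfies $\partial_t\n^t=\pm\operatorname{grad}\cF$. In this case
\begin{equation}\label{eq:energy}
\frac{d}{dt}\cF(\n^t)=\int_X\frac{v(E_t)^2-P(E_t)^2}{P(E_t)}\,\vol .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:graph}, the path is a solution exactly when $P(E_t)$ has no zero and $\dot a_t=Gz/P$. Since $I\times X$ is connected, $P$ then has constant sign, which proves the first claim. By \eqref{eq:assoc}, we have $\la\dot a_t,z\ra=(v^2-P^2)/P$, which gives \eqref{eq:energy}.
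\end{proof}

Linearizing $p=Z(E)$ at a solution and fixing the gauge, we obtain the operator
\[
\cD\alpha=\bigl(d^*\alpha,\ \dot a-d_Xf-(dZ)_{E_t}(d_Xa)\bigr),\qquad \alpha=f\,dt+a\in\Omega^1(I\times X).
\]

\begin{proposition}\label{prop:ell}
The operator $\cD$ is elliptic. Suppose that $I=\R$ and that, at each end, $E_t$ converges in $C^\infty(X)$ to $E_{\n}$ for some dDT connection $\n$. Then $\cD$ is Fredholm between the $L^2$ Sobolev spaces with weight $e^{\mu|t|}$, for all $\mu$ outside a discrete set.
\end{proposition}

\begin{proof}
Both bundles have rank $8$, so it suffices to prove that the symbol is injective. At a point, let $\Sigma=\{dt\wedge Z(E)+E\mid P(E)\ne0\}$, and let $H\in\Sigma$ be the value of $-\ii F$. If the symbol at $\zeta\neq0$ kills $\alpha$, then $\la\zeta,\alpha\ra=0$ and $\beta=\zeta\wedge\alpha$ lies in $T_H\Sigma$.

By the mirror Cayley equality of \cite{KY4}, the function
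\[
H\longmapsto|e^H|-\bigl|1-\tfrac12\la\Phi,H^2\ra+\tfrac1{24}*_8H^4\bigr|
\]
is nonnegative and vanishes on $\Sigma$. Its second derivative in the direction $\beta$ is therefore zero. Since $\beta^2=0$, we have $e^{H+s\beta}=e^H+s\beta\wedge e^H$. So the second term is affine in $s$ near $0$. If $\beta\ne0$, then $e^H$ and $\beta\wedge e^H$ are linearly independent, and the first term has positive second derivative. Hence $\beta=0$, and so $\alpha=0$.

Under the convergence assumption, $P\ne0$ and $Z=0$ at both limits. Since $\dot E_t=d_X(Z(E_t))$, the coefficients of $\cD$ converge with all derivatives to those of translation invariant elliptic operators. The theorem of Lockhart and McOwen \cite{LM} for such operators is the last assertion.
\end{proof}

\section{Rigidity of critical points and flow lines}\label{sec:rigid}

\subsection{The main theorem}

In this subsection, $X$ is a $G_2$-manifold.

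\begin{theorem}\label{thm:rigid}
Suppose that $\n_0$ is a dDT connection with $0<P(E_{\n_0})<4$ on $X$.
\begin{enumerate}
\item The dDT connections are exactly the connections $\n_0+\ii a$ with $da=0$. The kernel of the linearized equation at $\n_0$ also consists of the closed $1$-forms. In particular, the moduli space is $H^1(X,\R)/2\pi H^1(X,\Z)$.
\item Let $\{\n^t\}_{t\in\R}$ be a $\Spin$-dDT connection with $\|F_{\n^t}\|_{L^8(X)}=o(|t|)$ as $|t|\to\infty$. Then $\n^t$ is a dDT connection independent of $t$.
\item Let $\{\n^t\}_{t\ge0}$ be a $\Spin$-dDT connection with $\|F_{\n^t}\|_{L^8(X)}$ bounded. Then
\[
|\cF(\n^T)-\cF(\n_0)|+\int_T^{T+1}\|F_{\n^t}-F_{\n_0}\|_{L^1(X)}\,dt
\]
decays exponentially as $T\to\infty$.
\end{enumerate}
\end{theorem}

Write $\hat E=E_{\n_0}$, and normalize $\cF(\n_0)=0$. Below, $C$ denotes a positive constant depending only on $(X,\varphi,\n_0)$. For a $2$-form $b$, set
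\begin{equation}\label{eq:W}
W(b)=\min(|b|,|b|^2)+|b\wedge b|+|b\wedge b\wedge b|,\qquad \cW(b)=\int_XW(b)\,\vol .
\end{equation}
We first prove two estimates that hold on all of $\cA_0$.

\begin{lemma}\label{lem:est}
Let $\n=\n_0+\ii a$ and $b=da$. Then
\begin{align}
\cW(b)&\le C\int_X\bigl(v(E_\n)-P(E_\n)\bigr)\vol, \label{eq:coercive}\\
|\cF(\n)|&\le C\,(1+\|b\|_{L^8})\,\cW(b). \label{eq:iso}
\end{align}
\end{lemma}

\begin{proof}
Since $X$ is compact, Proposition \ref{prop:key} gives constants $C_1,C_2$ such that
\[
W(b)\le C_1\bigl(v(E_\n)-P(E_\n)\bigr)-C_2\la\psi,b^2\ra
\]
at every point. Since $d\varphi=0$, we have $\int_X\la\psi,b^2\ra\vol=\int_X\varphi\wedge da\wedge da=0$. This proves \eqref{eq:coercive}.

Integrating $d\cF$ along the segment from $\n_0$ to $\n$ and using $z(\hat E)=0$, we get
\[
\cF(\n)=\int_Xa\wedge b\wedge\Bigl(\tfrac14\hat E^2-\tfrac12\psi+\tfrac16\hat E\wedge b+\tfrac1{24}b^2\Bigr).
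\]
The $6$-form that multiplies $a$ is exact. We may therefore replace $a$ by the primitive $Kb$, where $K=d^*\Delta^{-1}$ and $\Delta^{-1}$ is the Green operator. The integral kernel of $K$ is $O(\mathrm{dist}^{-6})$. Hence $K$ is bounded on $L^1$, on $L^2$, and from $L^8$ to $L^\infty$.

Write $b=b'+b''$, where $b'=b$ on $\{|b|\le1\}$ and $b'=0$ elsewhere. Both $\|b'\|_{L^2}^2$ and $\|b''\|_{L^1}$ are at most $\cW(b)$. Therefore
\begin{align*}
|\cF(\n)|&\le C\int_X|Kb|\,\bigl(|b'|+W(b)\bigr)\vol\\
&\le C\bigl(\|Kb'\|_{L^2}\|b'\|_{L^2}+\|Kb''\|_{L^1}+\|Kb\|_{L^\infty}\cW(b)\bigr),
\end{align*}
and \eqref{eq:iso} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The number
\begin{equation}\label{eq:top}
\int_XP(E_\n)\,\vol=\mathrm{Vol}(X)-\frac12\int_X\varphi\wedge E_\n^2
\end{equation}
does not depend on $\n$, and it is positive for $\n_0$. Thus $\cA_-$ is empty.

(1) Every dDT connection $\n_0+\ii a$ now satisfies $P=v$, so $da=0$ by \eqref{eq:coercive}. The converse is clear. Suppose that $a$ solves the linearized equation. Then $z(\hat E+s\,da)=O(s^2)$, so $(v-P)(\hat E+s\,da)=O(s^4)$ by \eqref{eq:assoc}. For small $s$ we have $\cW(s\,da)\ge s^2\|da\|_{L^2}^2$. Again \eqref{eq:coercive} gives $da=0$.

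(2) By Theorem \ref{thm:flow}, the path lies in $\cA_+$. As in instanton theory \cite[Chapter 4]{Don}, we use a differential inequality for the functional. Put
\[
f(t)=\cF(\n^t),\qquad b_t=E_t-\hat E,\qquad m(t)=1+\|b_t\|_{L^8}=o(|t|).
\]
Since $0<P\le v$, we have $(v^2-P^2)/P\ge2(v-P)$. So \eqref{eq:energy} and Lemma \ref{lem:est} give
\begin{equation}\label{eq:ode}
\cW(b_t)\le Cf'(t),\qquad |f(t)|\le Cm(t)f'(t),\qquad |f(t)|\le Cm(t)^4 .
\end{equation}
The last inequality uses $\cW(b_t)\le Cm(t)^3$.

Suppose that $f(t_0)>0$ for some $t_0$. Then $f>0$ on $[t_0,\infty)$, and $(\log f)'\ge 1/(Cm)\ge5/t$ for large $t$. Thus $f$ grows at least like $t^5$, which contradicts the last inequality of \eqref{eq:ode}. Hence $f\le0$. The same argument applied to $-f(-t)$ gives $f\ge0$. So $f=0$, and $b_t=0$ by \eqref{eq:ode}. Finally, $\dot a_t=Z(\hat E)=0$.

(3) The inequalities \eqref{eq:ode} still hold, and the proof that $f\le0$ used only $t\to+\infty$. Since $m$ is bounded, $f'\ge\mu|f|$ for some $\mu>0$. Hence
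\[
|f(T)|\le|f(0)|e^{-\mu T},\qquad \int_T^\infty\cW(b_t)\,dt\le C|f(T)| .
\]
The claim follows from $\|b_t\|_{L^1}\le C(\cW(b_t)+\cW(b_t)^{1/2})$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Nonconstant flow lines}

In the following two examples $L$ is trivial and $\n_0=d$, so that $P(E_{\n_0})=1$. We write the standard forms on $\R^7$ as
\begin{equation}\label{eq:model}
\varphi=e^{123}+\sum_{i=1}^3e^i\wedge\varpi_i,\qquad \psi=e^{4567}+\sum_{i=1}^3\nu_i\wedge\varpi_i,
\end{equation}
where $(\nu_i)=(e^{23},e^{31},e^{12})$ and $(\varpi_i)=(e^{45}+e^{67},\,e^{46}-e^{57},\,-e^{47}-e^{56})$.

First, on the flat torus $\R^7/(2\pi\Z)^7$ take $a_t=e^{-t}(\sin x_3\,dx_1+\cos x_3\,dx_2)$. Then $P=1$ and $Gz=z=-a_t$, so this is a nonconstant flow line. Hence Theorem \ref{thm:rigid} (2) needs some growth condition.

Next, let $X$ be $3$-Sasakian. Its contact forms can be chosen so that $d\eta_i=2\eta_j\wedge\eta_k-2\varpi_i$ for cyclic $(i,j,k)$, where the horizontal forms $\varpi_i$ are pointwise as above. Putting $e^i=s\eta_i$ in \eqref{eq:model} gives a $G_2$-structure with $d\psi=0$. For $a=\frac x2\eta_1$, we have $E=x(s^{-2}e^{23}-e^{45}-e^{67})$, and
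\[
P=1+(2s^{-2}-1)x^2,\qquad Gz=z=s^{-2}x(x^2-1+2s^2)\,e^1 .
\]
The flow equation is therefore
\[
\dot x=\frac{2s\,x\,(x^2-1+2s^2)}{s^2+(2-s^2)x^2}.
\]
For $0<s<1/\sqrt2$, it has a solution on $\R$ that decreases from $\sqrt{1-2s^2}$ to $0$. This bounded flow line joins a dDT connection found by Lotay and Oliveira \cite{LO} to the trivial connection. So both (1) and (2) fail if only $d\psi=0$ is assumed.

\section{Large and small radius}\label{sec:radius}

In this section, $X$ is a $G_2$-manifold with $b^1(X)=0$, and $\varphi_r=r^3\varphi$. The harmonic representative $E_h$ of the class $[E_\n]$ lies in $\Omega^2_{14}$ \cite[Section 10.2]{Joy}. So the number \eqref{eq:top} equals $\mathrm{Vol}(X)+\frac12\|E_h\|_{L^2}^2>0$. The same holds for every $\varphi_r$. Hence \emph{every dDT connection satisfies $P=v$, at every radius.}

\subsection{Large radius}

\begin{theorem}\label{thm:large}
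For every $L$ and all sufficiently large $r$, the hypothesis of Theorem \ref{thm:rigid} holds for $\varphi_r$. Consequently the moduli space of dDT connections is one nondegenerate point, and every $\Spin$-dDT connection on $\R\times X$ with $\|F_{\n^t}\|_{L^8(X)}=o(|t|)$ is gauge equivalent to its pullback.
\end{theorem}

\begin{proof}
We recall the construction of \cite[Theorem 2.2]{Kaw}, since we need a bound on its solution. Consider
\[
(s,a)\longmapsto\tfrac s6(E_h+da)^3-da\wedge\psi ,
\]
where $a$ is a coclosed $1$-form of class $C^{2,1/2}$ and the target is the space of closed $6$-forms of class $C^{1,1/2}$. On coclosed $1$-forms, the square of $a\mapsto*(da\wedge\psi)$ is the Laplacian. As $b^1=0$, the derivative in $a$ at $(0,0)$ is an isomorphism. The implicit function theorem gives zeros $a_s$ with $a_s\to0$ as $s\to0$. They are smooth, since together with $d^*a=0$ the equation is overdetermined elliptic for small $s$.

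For $s=r^{-4}$, the form $E=E_h+da_s$ comes from a dDT connection for $\varphi_r$. Its function $P$, computed for $\varphi_r$, is $1-\frac12r^{-4}\la\psi,E^2\ra$, where the inner product is that of $\varphi$. This tends to $1$ uniformly as $r\to\infty$.
\end{proof}

\subsection{Small radius}

\begin{theorem}\label{thm:small}
There are a compact $G_2$-manifold $X$ with $b^1(X)=0$ and a line bundle $L\to X$ that has no dDT connection for $\varphi_r$ when $r$ is small.
\end{theorem}

The proof combines the reduction to the deformed Hermitian Yang--Mills equation in \cite{KY4} with an obstruction from a divisor, in the spirit of \cite{CJY}. We give both steps directly.

\begin{proof}
Let $S$ be the K3 surface $w^2=z_0^6+z_1^6+z_2^6$, a double cover of $\mathbb{CP}^2$. Let $\alpha$ be the covering involution and $\beta$ complex conjugation. Put $T^2=\mathbb C/(\Z+\ii\Z)$. Blowing up the singular curves of $(T^2\times S)/\la(-1,\alpha)\ra$ gives a Borcea--Voisin Calabi--Yau threefold $Y$, with $b^1(Y)=0$ \cite{Voi}. The map
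\[
(\zeta,y)\longmapsto\bigl(\bar\zeta+\tfrac{1+\ii}2,\ \beta(y)\bigr)
\]
induces an antiholomorphic involution $\sigma$ of $Y$. It is free, because it acts freely on $T^2/\{\pm1\}$. Let $D\cong\mathbb{CP}^2$ be the proper transform of $\{0\}\times S/\la\alpha\ra$. It is disjoint from $\sigma(D)$, and its normal bundle is $K_D$ by adjunction. Hence the $\sigma$-invariant class $c=[D]+\sigma^*[D]$ satisfies $\int_Dc^2=K_D^2=9$.

Yau's theorem, applied to a $\sigma$-anti-invariant K\"ahler class, gives a Calabi--Yau structure with $\sigma^*\omega=-\omega$ and $\sigma^*\Omega=\bar\Omega$. On $S^1\times Y$ we have two torsion-free $G_2$-structures
\[
\varphi^\pm=dx\wedge\omega\pm\operatorname{Re}\Omega,\qquad \psi^\pm=\tfrac12\omega^2\mp dx\wedge\operatorname{Im}\Omega ,
\]
with the same metric and orientation. Let $X$ be the quotient by $(x,y)\mapsto(-x,\sigma(y))$, with the structure induced by $\varphi^+$. Then $b^1(X)=0$. Choose $L$ so that $c_1(L)$ pulls back to $kc$ for some integer $k>0$.

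Suppose that $L$ has a dDT connection, and let $E$ be the pullback of $E_\n$ to $S^1\times Y$. Then $P^+=v\ge P^-$. Moreover,
\[
\int(P^+-P^-)\,\vol=-\int\operatorname{Re}\Omega\wedge E^2=0,
\]
because the cohomology classes involved come from $Y$. So $P^-=v$, and $E$ solves the dDT equation for both structures. Subtracting the two equations gives $E\wedge dx\wedge\operatorname{Im}\Omega=0$. Thus $E_Y=E|_{\{0\}\times Y}$ has type $(1,1)$.

At a point, diagonalize $\omega=\sum\omega_j$ and $E_Y=\sum\lambda_j\omega_j$. The restriction of the dDT equation to $Y$ reads $\lambda_1\lambda_2\lambda_3=\lambda_1+\lambda_2+\lambda_3$. Therefore
\[
0<\tfrac12(P^++P^-)=1-\sum_{i<j}\lambda_i\lambda_j=(1-\lambda_1\lambda_2)(1+\lambda_3^2).
\]
By symmetry, $\lambda_i\lambda_j<1$ for all $i\ne j$. Hence $\omega^2-E_Y^2=2\sum_{i<j}(1-\lambda_i\lambda_j)\omega_i\wedge\omega_j$ is positive on $D$.

For $\varphi_r$, the same argument applies with $r^2\omega$ in place of $\omega$. A dDT connection can thus exist only if $r^4\int_D\omega^2>\int_DE_Y^2=36\pi^2k^2$. This fails for small $r$.
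\end{proof}

The next obstruction does not use a Calabi--Yau cover.

\begin{proposition}\label{prop:inv}
Let $\tau$ be an involution of $X$ with $\tau^*\varphi=-\varphi$. Let $N$ be a $4$-dimensional component of its fixed set, oriented by $\psi$. Suppose that $\tau^*c_1(L)=c_1(L)$ and
\[
r^4\,\mathrm{Vol}(N)\le2\pi^2\int_Nc_1(L)^2 .
\]
Then $\tau$ acts freely on the moduli space of dDT connections for $\varphi_r$. If this space is finite, it has an even number of points.
\end{proposition}

\begin{proof}
By rescaling, we may take $r=1$. Since $b^1=0$, a gauge class is determined by its curvature. Since $\tau^*\psi=\psi$, pullback of curvature defines an involution of the moduli space. Suppose that it fixes $E$.

The submanifold $N$ is coassociative, so at a point of $N$ we may use \eqref{eq:model} with $TN=\la e_4,\dots,e_7\ra$. Invariance gives $E=E_N+\sum n_i\nu_i$ with $E_N\in\Lambda^2T^*N$. Write $E_N^2=2p\,e^{4567}$ and $E_N\wedge\varpi_i=m_i\,e^{4567}$. The dDT equation becomes $pn_i=n_i+m_i$, and so
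\[
0<P=1-p-\sum m_in_i=(1-p)\Bigl(1+\sum n_i^2\Bigr).
\]
Thus $p<1$ on $N$. Integration gives $2\pi^2\int_Nc_1(L)^2<\mathrm{Vol}(N)$, a contradiction.
\end{proof}

\begin{remark}
A natural place to apply this is the holonomy $G_2$ resolution of $(T^3\times S)/\Z_2^2$ in \cite[Example 7.2]{JK}. It contains $S^1\times D$, and the involution induced by $(-1,\mathrm{id}_S)$ fixes $N=\{0\}\times D$. The class dual to $S^1\times D$ is invariant and has square $9$ on $N$. The application requires the gluing to be done equivariantly, as in \cite[Section 12.6]{Joy}. We do not carry this out, and no result of this paper depends on it.
\end{remark}

\appendix
\section{An algebraic inequality}\label{sec:alg}

This appendix proves the pointwise inequality used in Lemma \ref{lem:est}. We work on $V=\R^7$ with the forms \eqref{eq:model}, and $W$ is as in \eqref{eq:W}.

\begin{proposition}\label{prop:key}
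For each $\varepsilon>0$ there are $C_1,C_2>0$ with the following property. If $\hat E\in\Lambda^2V^*$ satisfies $z(\hat E)=0$ and $0<P(\hat E)\le4-\varepsilon$, then for all $b\in\Lambda^2V^*$,
\[
W(b)\le C_1\bigl(v(\hat E+b)-P(\hat E+b)\bigr)-C_2\la\psi,b^2\ra .
\]
\end{proposition}

The last term uses $\varphi$ in the way Donaldson and Segal \cite{DS} use a taming form. To treat large $b$, we embed $\Lambda^2V^*$ in the compact group $\Spin$. The spinorial description of the equation behind this goes back to the physics literature; see \cite{MMMS}. Below, $c$ and $C$ are positive constants depending only on $\varepsilon$.

Identify even forms $\rho=\rho_0+\rho_2+\rho_4+\rho_6$ with the even Clifford algebra. Every element of $\Spin$ is a product $\prod_{j=1}^3(\cos\theta_j+\sin\theta_j\,\alpha_j)$, where the $\alpha_j$ are area forms of mutually orthogonal planes. Hence $E\mapsto e^E/v(E)$ is a diffeomorphism from $\Lambda^2V^*$ onto $\{\rho\in\Spin\mid\rho_0>0\}$, with inverse $\rho\mapsto\rho_2/\rho_0$.

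The subgroup $G_2\subset\Spin$ is the stabilizer of a unit spinor $\chi$, and conjugation is its usual action on forms. Put $(\omega_1,\omega_2,\omega_3)=(e^{23},e^{45},e^{67})$. A maximal torus $T\subset G_2$ consists of the elements
\[
\rho(\theta)=\prod_{j=1}^3(\cos\theta_j+\sin\theta_j\,\omega_j),\qquad\theta_1+\theta_2+\theta_3=0 .
\]
The linear function $\ell(\rho)=\la\rho\cdot\chi,\chi\ra$ is $G_2$-invariant, so it is a combination of $\rho_0$ and $\la\psi,\rho_4\ra$. It equals $1$ at the elements $1$ and $-\omega_1\wedge\omega_2$ of $T$. Thus
\[
\ell(\rho)=\rho_0-\la\psi,\rho_4\ra,\qquad \ell\bigl(e^E/v(E)\bigr)=P(E)/v(E).
\]

Fix $\hat E$ as in the proposition. Set $\hat v=v(\hat E)=P(\hat E)$ and $\hat\rho=e^{\hat E}/\hat v$. Then $\ell(\hat\rho)=1$, so $\hat\rho\in G_2$. After conjugation we may assume that $\hat\rho=\rho(\phi)\in T$. Define a linear function $Q$ by
\begin{equation}\label{eq:Q}
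Q(\rho)=-\bigl\la\psi,(e^{-\hat E}\wedge\rho)_4\bigr\ra,\qquad\text{so that}\qquad Q(e^{\hat E+b})=-\tfrac12\la\psi,b^2\ra .
\end{equation}
We estimate $Q$ first on $T$, then on $G_2$, and finally on $\Spin$.

\begin{lemma}\label{lem:torus}
For $\rho\in T$, we have $Q(\rho)\ge\frac{4-\hat v}{24}|\rho-\hat\rho|^2$.
\end{lemma}

\begin{proof}
Angles with $x_1+x_2+x_3=0$ satisfy
\begin{equation}\label{eq:trig}
\begin{gathered}
\sum\cos^2x_j=1+2\prod\cos x_j,\qquad \sum\sin x_j\cos x_j=-2\prod\sin x_j,\\
\sin^2x_3=\sin^2x_1+\sin^2x_2+2\sin x_1\sin x_2\cos x_3 .
\end{gathered}
\end{equation}
Write $\rho=\rho(\phi+\delta)$, and put $k_j=\cos\phi_j$, $s_j=\sin\delta_j$ and $\Pi=\prod\sin\phi_j$. Then $k_1k_2k_3=1/\hat v$, and
\[
e^{-\hat E}\wedge\rho=\hat v\prod_j\bigl(k_j\cos(\phi_j+\delta_j)+s_j\omega_j\bigr).
\]
Using \eqref{eq:trig} and its cyclic permutations, we find
\begin{align*}
Q(\rho)/\hat v&=-\sum_{\rm cyclic}k_3^2s_1s_2\cos\delta_3+s_1s_2s_3\sum_jk_j\sin\phi_j\\
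&=k_2^2s_1^2+k_1^2s_2^2+Bs_1s_2,
\end{align*}
where $B=(k_1^2+k_2^2-k_3^2)\cos\delta_3-2\Pi\sin\delta_3$. Since $\Pi^2=\prod(1-k_j^2)$ and $\sum k_j^2=1+2/\hat v$, the Cauchy--Schwarz inequality gives
\begin{align*}
4k_1^2k_2^2-B^2&\ge4k_1^2k_2^2-(k_1^2+k_2^2-k_3^2)^2-4\Pi^2\\
&=4\prod k_j^2-\Bigl(\sum k_j^2-2\Bigr)^2=\frac4{\hat v}-1 .
\end{align*}
So the quadratic form $k_2^2x^2+k_1^2y^2+Bxy$ has determinant at least $(4-\hat v)/(4\hat v)$ and trace in $(0,2]$. It follows that $Q(\rho)\ge\frac{4-\hat v}8(s_1^2+s_2^2)$. Finally,
\[
|\rho-\hat\rho|^2=2-2\prod\cos\delta_j=s_1^2+s_2^2+s_3^2\le3(s_1^2+s_2^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:birkhoff}
For $g\in G_2$, the $3\times3$ matrix $M_{ij}=\la\omega_i,g\omega_j\ra$ is a convex combination of permutation matrices and their negatives.
\end{lemma}

\begin{proof}
We have $\sum\omega_j=i(e_1)\varphi$ and $\la\omega_i,i(u)\varphi\ra=\la u,e_1\ra$. So every row and every column of $M$ has sum $\kappa=\la ge_1,e_1\ra$.

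Each $M_{ij}$ is the determinant of a $2\times2$ block of the orthogonal matrix $g$. Its absolute value is at most half the sum of the squares of the entries of that block. Thus the numbers
\[
p_i=\tfrac12\Bigl(1-\sum_j|M_{ij}|\Bigr),\qquad q_j=\tfrac12\Bigl(1-\sum_i|M_{ij}|\Bigr)
\]
are nonnegative, and $\sum p_i=\sum q_j$. Put $R_{ij}=p_iq_j/\sum_l p_l$, or $R=0$ if this sum vanishes. Then $R$ has row sums $p_i$ and column sums $q_j$.

The matrices $M^\pm_{ij}=\max(\pm M_{ij},0)+R_{ij}$ are nonnegative, and all their row and column sums equal $(1\pm\kappa)/2$. Since $M=M^+-M^-$, the lemma follows from Birkhoff's theorem that a doubly stochastic matrix is a convex combination of permutation matrices.
\end{proof}

\begin{lemma}\label{lem:G2}
For $\rho\in G_2$, we have $Q(\rho)\ge c|\rho-\hat\rho|^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:torus}, the function
\[
J(\rho)=Q(\rho)-\tfrac{4-\hat v}{24}\bigl(|\rho_0-\hat\rho_0|^2+|\rho_2-\hat\rho_2|^2\bigr)
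\]
is nonnegative on $T$. Expanding it, we get
\[
J(\rho)=J_0(\rho)+\la\gamma,\rho_2\ra,\qquad\gamma=*(\varphi\wedge\hat E)+\tfrac{4-\hat v}{12}\hat\rho_2,
\]
where $J_0$ depends only on $\rho_0$, $|\rho_2|$ and $\la\psi,\rho_4\ra$. In particular $J_0$ is invariant under conjugation by $G_2$. Since $*(\varphi\wedge\omega_1)=\omega_2+\omega_3$ and cyclically, we can write $\gamma=\sum\gamma_i\omega_i$.

Write $\rho=g\rho(\theta)g^{-1}$ with $g\in G_2$, and $\rho(\theta)_2=\sum y_j\omega_j$. Then
\[
J(\rho)=J_0(\rho(\theta))+\sum_{i,j}\gamma_iM_{ij}y_j .
\]
Permuting or negating the vector $\theta$ has the same effect on the vector $y$, and it leaves $J_0(\rho(\theta))$ unchanged. By Lemma \ref{lem:birkhoff}, $J(\rho)$ is therefore a convex combination of values of $J$ on $T$. Hence $J(\rho)\ge0$.

It remains to see that $|\rho-\hat\rho|\le C(|\rho_0-\hat\rho_0|+|\rho_2-\hat\rho_2|)$. If $\rho_0<1/8$, this is clear from $\hat\rho_0>1/4$. Otherwise $\rho=\rho_0e^{\rho_2/\rho_0}$, and this expression is Lipschitz on $\{1/8\le\rho_0\le1,\ |\rho_2|\le1\}$.
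\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Give $\Spin$ the induced Riemannian metric, whose distance is comparable to the Euclidean one. For $\rho\in\Spin$, let $\rho'$ be a nearest point of $G_2$. Put $d_1=\mathrm{dist}(\rho,\rho')$ and $d_2=\mathrm{dist}(\rho',\hat\rho)$. The map $\rho\mapsto\rho\cdot\chi$ identifies $\Spin/G_2$ with $S^7$, so
\[
1-\ell(\rho)=\tfrac12|\rho\cdot\chi-\chi|^2\ge cd_1^2 .
\]
By \eqref{eq:Q}, $\hat\rho$ is a critical point of $Q|_{\Spin}$. The Hessian of $Q|_{\Spin}$ is uniformly bounded, since $|\hat E|\le4$. So the gradient has norm at most $C(d_1+d_2)$ along a shortest geodesic from $\rho'$ to $\rho$. By Lemma \ref{lem:G2},
\[
Q(\rho)\ge cd_2^2-Cd_1(d_1+d_2).
\]
Young's inequality now gives a constant $\Lambda=\Lambda(\varepsilon)>0$ such that
\[
Q(\rho)+\Lambda\bigl(1-\ell(\rho)\bigr)\ge c|\rho-\hat\rho|^2\qquad\text{on }\Spin .
\]
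Take $E=\hat E+b$ and $\rho=e^E/v(E)$, and multiply by $v(E)$. We obtain
\[
-\tfrac12\la\psi,b^2\ra+\Lambda\bigl(v(E)-P(E)\bigr)\ge c\,v(E)\,|\rho-\hat\rho|^2 .
\]

If $\rho_0<1/8$, then $|\rho-\hat\rho|\ge1/8$. Otherwise $|b|=|\rho_2/\rho_0-\hat\rho_2/\hat\rho_0|\le C|\rho-\hat\rho|$. So the right side is at least $c\,v(E)\min(1,|b|^2)$. For $|b|\le1$ we have $W(b)\le C|b|^2$. For $|b|\ge1$ we have $W(b)\le C|e^b|\le Cv(E)$, because $e^b=e^{-\hat E}\wedge e^E$. In both cases the right side is at least $cW(b)$.
\end{proof}

\begin{remark}
The constant $4$ cannot be increased. Let $\hat E=m(\omega_1-\omega_2)$, so that $z(\hat E)=0$ and $\hat v=1+m^2$. The forms
\[
E(s)=\tan(\arctan m+s)\,\omega_1+\tan(-\arctan m+s)\,\omega_2-\tan(2s)\,\omega_3
\]
satisfy $v=P$ for small $s$. For $b=E(s)-\hat E$ we have $b=s(\hat v\omega_1+\hat v\omega_2-2\omega_3)+O(s^2)$, and
\[
-\tfrac12\la\psi,b^2\ra=\hat v(4-\hat v)s^2+O(s^3).
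\]
When $\hat v\ge4$, the inequality of Proposition \ref{prop:key} therefore fails for every choice of $C_1,C_2>0$.
\end{remark}

\end{document}
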